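# Airy universality for Wigner functions of sharp spectral projectors, and where it fails

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Wigner function of the spectral projector of a semiclassical Schrödinger operator is predicted to have a universal Airy profile across the energy surface. We prove this in mean square for general smooth confining potentials, in every dimension $d$. For convex potentials we obtain optimal remainders. We show that the Airy law conjectured by Hanin and Zelditch for sharp windows of width $h$ holds, to leading order in mean square, if and only if the periodic orbits have measure zero. The optimal pointwise remainder is $h^{(2-d)/3}$. Pointwise universality therefore holds for $d=1$. For $d=2$ it holds off resonant orbits and can fail on them. For $d\ge3$ it fails for generic harmonic traps.

## 1. Introduction

### 1.1. The problem

Let $V\in C^\infty(\mathbb R^d;\mathbb R)$ satisfy $|\partial^\alpha V|\le C_\alpha\langle x\rangle^m$ and $V\ge c\langle x\rangle^m-C$ for some $m>0$. Put
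$$P=-\tfrac{h^2}{2}\Delta+V,\qquad H(z)=\tfrac12|\xi|^2+V(x),\qquad z=(x,\xi).$$
Let $\psi_j$ be an orthonormal basis of eigenfunctions, with eigenvalues $E_j$ and Wigner functions $W_{\psi_j}$. Let $\Phi^t$ be the flow of the Hamilton field $X_H$. Fix a regular value $E$ of $H$, and give $\Sigma=H^{-1}(E)\neq\emptyset$ its Liouville measure.

We study
$$\mathcal W_h(\mu,z)=(2\pi h)^d\sum_{E_j\le\mu}W_{\psi_j}(z),$$
the Weyl symbol of $\mathbf 1_{(-\infty,\mu]}(P)$. Define
$$\kappa=H''(X_H,X_H)=|\nabla V|^2+V''(\xi,\xi),\qquad 
\mathcal A(e,\kappa)=\frac12-\frac1{2\pi}\int_{\mathbb R}\sin\Big(te+\frac{\kappa t^3}{24}\Big)\frac{dt}{t}.$$
For $\kappa>0$ one has $\mathcal A(e,\kappa)=\int_{2e\kappa^{-1/3}}^\infty \operatorname{Ai}$. The *Airy law* is the prediction that
$$\mathcal E_h(\mu,z)=\mathcal W_h(\mu,z)-\mathcal A\big(h^{-2/3}(H(z)-\mu),\kappa(z)\big)$$
tends to zero when $H(z)-\mu=O(h^{2/3})$.

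### 1.2. Previous results

The prediction goes back to Balazs–Zipfel [BZ] and Berry [B1, B2]; see also [O]. Dean, Le Doussal, Majumdar and Schehr [DLMS] derived it formally for smooth confining potentials in every dimension. The rigorous results known to us are the following.

* For the isotropic harmonic oscillator, Hanin and Zelditch proved Airy laws for eigenspaces and for sharp sums [HZ1, HZ2]; see also [CFL]. Lohr [Lo] proved an Airy–Gaussian law for its eigenfunctions concentrated on one orbit.
* For strictly convex $H$, Hanin and Zelditch [HZ3] treated *smoothed* windows of width $h$. They conjectured the same asymptotics for sharp windows. They noted that the usual Tauberian theorems do not apply, because Wigner functions change sign.
* For general $V$, the function $\mathcal W_h(E,\cdot)$ converges strongly to $\mathbf 1_{H\le E}$ [La, CL], and the projector kernel has universal local limits in configuration space [DL]. These results do not give the profile across $\Sigma$.

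### 1.3. Results

Write $\Lambda(\varepsilon)=\{|H-E|\le\varepsilon\}$. For $z\in\Sigma$ and small $e$, let $z[e]$ be the point of energy $E+e$ on the gradient line of $H$ through $z$.

**Theorem 1 (universality).** For every $K>0$,
$$\lim_{h\to0}\int_\Sigma\int_{-K}^K\big|\mathcal W_h(E,z[h^{2/3}e])-\mathcal A(e,\kappa(z))\big|^2\,de\,dz=0 .$$

The remaining results assume convexity, as [HZ3] does.

**(C)** The set $\{V\le E\}$ is convex, and $V''>0$ on it.

Then $\kappa>0$ near $\Sigma$. The following norm controls the whole normal profile:
$$\|u\|_K^2=\int_\Sigma\ \sup_{|e|\le Kh^{2/3}}|u(z[e])|^2\,dz .$$

**Theorem 2 (sharp windows).** Assume (C).

(a) For $|\mu-E|\le Kh^{2/3}$ we have $\|\mathcal E_h(\mu,\cdot)\|_K\le C_Kh^{1/3}$.

(b) The following are equivalent.

1. The periodic points of $\Phi^t$ have measure zero in $\Sigma$.
2. For every $K$, $\|\mathcal E_h(\mu,\cdot)\|_K=o(h^{1/3})$ uniformly for $|\mu-E|\le Kh^{2/3}$.
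3. For every $K$ and all $a<b$,
$$\Big\|(2\pi h)^d\!\!\sum_{ah<E_j-E\le bh}\!\!W_{\psi_j}-2(b-a)\Big(\frac h\kappa\Big)^{1/3}\operatorname{Ai}\Big(\frac{2(H-E)}{h^{2/3}\kappa^{1/3}}\Big)\Big\|_K=o(h^{1/3}).$$

For the pointwise problem, put
$$\varrho_h(z_0,K)=\sup\big\{|\mathcal E_h(\mu,z)|:\ |\mu-E|<Kh^{2/3},\ |z-z_0|<Kh^{2/3}\big\},\qquad z_0\in\Sigma.$$
We say that *the Airy law holds at $z_0$* if $\varrho_h(z_0,K)\to0$ for every $K$.

If $\Phi^Tz_0=z_0$, let $M_T$ be the map induced by $d\Phi^T$ on $T_{z_0}\Sigma/\mathbb RX_H$. Periods $T\ne0$ need not be minimal. Call $z_0$ *resonant* if $M_T=I$ for some period $T$. Equivalently, $z_0$ is periodic and its linearized Poincaré map has finite order.

**Theorem 3 (pointwise law).** Assume (C) and let $K>0$.

(a) $\varrho_h(z_0,K)\le C_Kh^{(2-d)/3}$ for all $z_0\in\Sigma$.

(b) $\varrho_h(z_0,K)=o(h^{(2-d)/3})$, uniformly on compact sets of nonresonant points.

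(c) If $z_0$ has period $T$ and $k=\dim\ker(M_T+I)$, then $\varrho_h(z_0,K)\ge c\,h^{1/3-k/6}$ for some $c>0$ and all small $h$.

**Corollary 4.** Assume (C).

* If $d=1$, the Airy law holds everywhere, with error of exact order $h^{1/3}$.
* If $d=2$, it holds at every nonresonant point. It fails on every periodic orbit whose linearized Poincaré map has finite even order.
* Let $d\ge3$ and $V=\frac12\sum\omega_i^2x_i^2$. For a residual set of $\omega\in(0,\infty)^d$ there is a point with $\limsup_{h\to0}\varrho_h(z_0,1)=\infty$. If $d\ge4$, this point can be taken nonperiodic.

The exponent in Theorem 3(a) is optimal in every dimension.

**Example.** Take $V=2x_1^2+\frac12x_2^2$, with eigenvalues $h(2n+m+\frac32)$. The projector onto the $m$-th Hermite function has symbol $2(-1)^m$ at the origin. Summing over $m$ gives
$$\mathcal W_h(\mu;x_1,0,\xi_1,0)=\big(1+(-1)^{\lfloor\mu/h-3/2\rfloor}\big)\,\mathcal W_h^{\rm 1D}(\mu-\tfrac h2;x_1,\xi_1),$$
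where $\mathcal W_h^{\rm 1D}$ belongs to the potential $2x_1^2$. On the short orbit, $\mathcal W_h(E,\cdot)$ therefore accumulates at $0$ and $2/3$, whereas the Airy law predicts $1/3$. A window containing one energy level contributes order $1$ there, instead of $h^{1/3}$. So the pointwise predictions of [DLMS] and [HZ3] are both false in general.

Our last theorem shows that the size and the Airy factor found by Lohr reflect general laws for individual eigenfunctions.

**Theorem 5.** Assume (C). Let $P\psi=\lambda\psi$, $\|\psi\|=1$ and $|\lambda-E|\le Kh^{2/3}$.

(a) We have $\sup_{\Lambda(Kh^{2/3})}|W_\psi|\le C_Kh^{1/3-d}$ and $\|W_\psi\|_K\le C_Kh^{-d/2-1/6}$.

(b) Suppose that $|W_\psi(z_h)|\ge ch^{1/3-d}$ along a sequence $h\to0$, where $\Lambda(Kh^{2/3})\ni z_h\to z_0$. Then $z_0$ is periodic, and every semiclassical measure of the sequence charges its orbit.

(c) Let $\lambda=E+o(h^{2/3})$, and let $\iota$ be a local parametrization of $\Sigma$ with $\iota(0)=z_0$. Every distributional limit of $h^{d-1/3}W_\psi\big(\iota(h^{1/2}y)[h^{2/3}e]\big)$ has the form $\operatorname{Ai}\big(2e\,\kappa(z_0)^{-1/3}\big)\,\gamma(y)$.

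The states of [Lo] attain both orders in (a), and for them $\gamma$ is a Gaussian transverse to the orbit.

We do not decide pointwise universality on orbits of odd finite order when $d=2$, or at nonperiodic points when $d=3$.

**Method.** Two estimates replace positivity. Proposition 9 bounds $|W_\psi(z)|$ by the mass of $\psi$ within distance about $h^{1/3}$ of $z$. Proposition 10 is a restriction estimate for a Schrödinger-type equation on phase space whose caustic is $\Sigma$. Its exponent is the one familiar from restriction to curves of nonzero curvature [BGT].

The splitting into short and long times follows Duistermaat–Guillemin [DG]. The geometry of chords and midpoints, including the factor $\det(I+M)^{-1/2}$ whose singularity underlies Theorem 3(c), comes from [B2, O]. Theorem 5(b) is in the spirit of [SZ].

## 2. Preliminaries

Put $U(t)=e^{-itP/h}$ and $P_\mu=(P-\mu)/h$. The Grossmann–Royer reflection
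$$R_zu(y)=e^{2i\xi\cdot(y-x)/h}u(2x-y)$$
is unitary and self-adjoint, and $R_za^wR_z=a(2z-\cdot)^w$. The Weyl symbol $\sigma[A]$ of a trace class operator satisfies
$$\sigma[A](z)=\int A(x+\tfrac v2,x-\tfrac v2)e^{-iv\cdot\xi/h}dv=2^d\operatorname{Tr}(AR_z),\qquad \|\sigma[A]\|_{L^2}^2=(2\pi h)^d\|A\|_{HS}^2 .$$
In particular $W_\psi(z)=(\pi h)^{-d}\langle R_z\psi,\psi\rangle$.

We use three groups of standard facts [DS, GS, HMR, Z].

**Calculus.** For $h^{1/3}\le r\lesssim1$, let $S_r$ be the class of symbols with $|\partial^\alpha a|\le C_\alpha r^{-|\alpha|}$. Their quantizations are uniformly bounded, and the composition expansion proceeds in powers of $h/r^2$. If $a$ is supported in a fixed compact set and $t$ is bounded, Egorov's theorem gives $U(-t)a^wU(t)=a_t^w+O(h^\infty)$, with $a_t\in S_r$ supported in $\Phi^{-t}(\operatorname{supp}a)$. For compactly supported symbols, the $O(h^\infty)$ remainders hold in trace norm.

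**Eigenvalue counting.** Eigenfunctions with $E_j$ in a compact interval $I$ are microlocalized on $H^{-1}(I)$, modulo $O(h^\infty)$ in $\mathcal S$. The number of $E_j\le\mu$ is polynomially bounded in $\mu$ and $1/h$. For $\mu$ near $E$ and $b\in C_c^\infty$,
$$\#\{|E_j-\mu|\le h\}\le Ch^{1-d},\qquad \limsup_{h\to0,\ \mu\to E}h^{d-1}\!\!\sum_{|E_j-\mu|\le h}\!\!\|b^w\psi_j\|^2\le C\|b\|^2_{L^2(\Sigma)}.\tag{1}$$
If $f$ is bounded and rapidly decreasing, the eigenvalues with $|E_j-\mu|>h^{2/3}$ contribute $O(h^\infty)$ to $f(P_\mu)$ in trace norm. We discard them without comment.

**The propagator.** Let $z_0\in\Sigma$ and $\Phi^Tz_0=z_0$, where $T=0$ is allowed. Choose linear symplectic coordinates in which $\{x=0\}$ is transverse to $d\Phi^T\{\xi=0\}$. This is harmless, because Weyl symbols are metaplectically covariant. Near $(T,z_0)$ the flow has a generating function:
$$\Phi^t(\partial_\eta\varphi,\eta)=(x,\partial_x\varphi),\qquad \partial_t\varphi=-H(x,\partial_x\varphi).$$
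For $b\in S_r$ supported near $z_0$, the kernel of $U(t)b^w$ is, modulo $O(h^\infty)$,
$$(2\pi h)^{-d}\int e^{i(\varphi(t,x,\eta)-y\cdot\eta)/h}a(t,x,\eta;h)\,\tilde b(y,\eta)\,d\eta.\tag{2}$$
Here $a$ is a classical elliptic symbol, and $\tilde b=b+O(h/r^2)\in S_r$ is supported in $\operatorname{supp}b$. For small $t$, (2) holds for any compactly supported $b$, with $\varphi(0,x,\eta)=x\cdot\eta$ and with $a$ positive to leading order.

For $g\in C_c^\infty(\mathbb R)$ put $\hat g(\lambda)=\int g(t)e^{-it\lambda}dt$. If $g$ is supported near $T$, then (2) gives, modulo $O(h^\infty)$,
$$\operatorname{Tr}\big(\hat g(P_\mu)b^w\big)=(2\pi h)^{-d}\!\int e^{i\Psi/h}ga\tilde b\,dt\,dx\,d\eta,\qquad 
\sigma[\hat g(P_\mu)b^w](z)=(2\pi h)^{-d}\!\int e^{i\Theta/h}ga\tilde b\,dt\,dv\,d\eta,\tag{3}$$
where
$$\Psi=\varphi(t,x,\eta)-x\cdot\eta+t\mu,\qquad \Theta=\varphi(t,x+\tfrac v2,\eta)-(x-\tfrac v2)\cdot\eta-v\cdot\xi+t\mu .$$
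Write $\theta\in\mathbb R^{2d+1}$ for the integration variables. With $w=(\partial_\eta\varphi,\eta)$, the pair $(t,w)$ is another coordinate system for $\theta$. Up to invertible linear maps,
$$\nabla_\theta\Psi=(\mu-H(w),\ \Phi^tw-w),\qquad \nabla_\theta\Theta=(\mu-H(w),\ \Phi^tw+w-2z).\tag{4}$$

**Lemma 6.** At $t=T$, $w=z=z_0$, $\mu=E$, the Hessian of $\Psi$ has rank $2+\operatorname{rank}(M_T-I)$. The $\theta$-Hessian of $\Theta$ has rank $2d-k$, where $k=\dim\ker(M_T+I)$. The map $(z,\theta)\mapsto\nabla_\theta\Theta$ is a submersion there.

*Proof.* By (4), the two kernels consist of the pairs $(\tau,u)$ with $dH(u)=0$ and $(d\Phi^T\mp I)u+\tau X_H=0$. They have dimension $1+\dim\ker(M_T\mp I)$. The last assertion follows from (4) and $dH\ne0$. ∎

**Lemma 7.** Suppose one of these Hessians has rank at least $n$. Let $b\in S_r$ be supported in a ball of radius $O(r)$ near $z_0$. Let $\operatorname{supp}g$, $\mu$ and $z$ be close to $T$, $E$ and $z_0$. Then the corresponding expression in (3) is $O(h^{n/2-d}r^{2d+1-n})$.

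*Proof.* Call the phase $\phi(t,\theta')$, where $\theta'\in\mathbb R^{2d}$ lies within $O(r)$ of some point $\theta'_*$. Since $X_H\neq0$, we have $\partial_t\nabla_{\theta'}\phi\ne0$. Let $t_*$ minimize $|\nabla_{\theta'}\phi(t,\theta'_*)|$ on a short closed interval containing $\operatorname{supp}g$. On the support of the amplitude,
$$|\nabla_{\theta'}\phi|\ge c|t-t_*|-Cr .$$
Where $|t-t_*|\ge C'r$, each integration by parts in $\theta'$ gains $h/r^2\le h^{1/3}$. So we may restrict all the variables to a ball of radius $O(r)$.

Choose $n$ linear coordinates in which the Hessian is nondegenerate, with gradient $\nabla'$. Integrate by parts using $(1+|\nabla'\phi|^2/h)^{-1}(1-i\nabla'\phi\cdot\nabla')$. Since $r\ge h^{1/2}$, the integrand becomes $O((1+|\nabla'\phi|^2/h)^{-N})$. Its integral in these $n$ coordinates is $O(h^{n/2})$. The remaining coordinates contribute $O(r^{2d+1-n})$. ∎

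## 3. Short times and the proof of Theorem 1

Fix a small $t_0>0$ and a real $\chi\in C_c^\infty(\mathbb R)$ equal to $1$ near $[\min V,E]$. The following formula is well known [B2, HZ3].

**Lemma 8.** For $|t|\le t_0$ and $z$ near $\Sigma$ we have $\sigma[U(t)\chi(P)](z)=\alpha e^{iS/h}$. Here $S(t,z)$ is smooth and real, $\alpha(t,z;h)$ has bounded derivatives, and
$$S=-tH-\frac{\kappa t^3}{24}+O(t^5),\qquad \alpha=\alpha|_{t=0}+O(t^2+h|t|),\qquad \alpha|_{t=0}=1+O(h^\infty)\in\mathbb R.$$

*Proof.* Apply stationary phase in $(v,\eta)$ to the symbol of (2). At $t=0$ the phase is $v\cdot(\eta-\xi)$, which is nondegenerate of signature zero. We obtain $\alpha e^{iS/h}$ with real leading amplitude $\alpha_0$. Moreover $S(0,z)=0$ and $\partial_tS=-H(w)$, where $w+\Phi^tw=2z$.

The point $w_1=\Phi^{t/2}w$ solves $\Phi^{t/2}w_1+\Phi^{-t/2}w_1=2z$. It is therefore even in $t$, and $w_1=z-\frac{t^2}8\ddot z+O(t^4)$, with dots denoting derivatives along the flow. Conservation of energy gives $dH(\ddot z)=-\kappa$. Hence
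$$H(w)=H(w_1)=H(z)+\kappa t^2/8+O(t^4).$$
So $S$ is odd in $t$ and has the stated expansion. Since $U(-t)=U(t)^*$, the real function $\alpha_0$ is even in $t$. Finally, $\alpha|_{t=0}=\sigma[\chi(P)]$. ∎

Choose a real even $\vartheta\in C_c^\infty((-t_0,t_0))$ equal to $1$ near $0$. Put
$$F(\lambda)=\frac12-\frac1{2\pi}\int\vartheta(t)\sin(t\lambda)\frac{dt}t,\qquad G=\mathbf 1_{(-\infty,0]}-F .$$
The function $G$ is bounded and rapidly decreasing. For $h^{1/3}\le\ell\le1$ and $\mu$ near $E$, the operator $(1-\chi(P))F(\ell P_\mu)$ is $O(h^\infty)$ in trace norm. Therefore
$$\sigma[F(\ell P_\mu)]=\frac12+\frac1{2\pi}\int\vartheta(t/\ell)\operatorname{Im}\big(\alpha e^{i(S+t\mu)/h}\big)\frac{dt}t+O(h^\infty).\tag{5}$$

**Proof of Theorem 1.** Fix $L\ge1$ and take $\ell=Lh^{1/3}$. Rescaling $t$ by $h^{1/3}$ in (5) shows that $\sigma[F(\ell P_E)](z[h^{2/3}e])$ converges, uniformly on $\Sigma\times[-K,K]$, to
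$$\frac12-\frac1{2\pi}\int\vartheta(t/L)\sin\Big(te+\frac{\kappa(z)t^3}{24}\Big)\frac{dt}t .$$
By Plancherel, this differs from $\mathcal A(e,\kappa(z))$ by $O(L^{-1/2})$ in $L^2(de)$, uniformly in $z$. By (1), for small $h$,
$$\|\sigma[G(\ell P_E)]\|_{L^2}^2=(2\pi h)^d\sum_j\big|G\big(L(E_j-E)/h^{2/3}\big)\big|^2\le Ch^{2/3}/L .$$
The map $(z,e)\mapsto z[h^{2/3}e]$ has Jacobian comparable to $h^{2/3}$. So the upper limit of the integral in Theorem 1 is $O(1/L)$. Let $L\to\infty$. ∎

**From now on we assume (C).** Choose a convex open set $\Omega\supset\{V\le E\}$ on which $V''\ge c>0$, and $\delta>0$ with $\{V\le E+2\delta\}\subset\Omega$. Then
$$H(w)+H(w')-2H\big(\tfrac{w+w'}2\big)\ge c'|w-w'|^2\qquad(w,w'\in\Omega\times\mathbb R^d).\tag{6}$$

Let $|\mu-E|\le Kh^{2/3}$ and $z\in\Lambda(Kh^{2/3})$, and take $\ell=1$ in (5). For $|t|\gtrsim h^{3/10}$ we have $|\partial_tS+\mu|\ge ct^2$, so each integration by parts gains $h/|t|^3$. This region contributes $O(h^\infty)$, both to (5) and to the corresponding integral for $\mathcal A$. For $|t|\lesssim h^{3/10}$ the two integrands differ by $O(|t|+h+t^4/h)$. Hence
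$$\mathcal E_h(\mu,z)=\sigma[G(P_\mu)](z)+O(h^{1/2}).\tag{7}$$

The definition of $F$ also gives, for $L\ge1$,
$$G(\lambda)=G(L\lambda)+\hat g_L(\lambda),\qquad g_L\in C_c^\infty(\mathbb R\setminus0).\tag{8}$$

## 4. A positive majorant for Wigner functions

Fix a real even $\beta\in C_c^\infty(\{|w|<2\})$ equal to $1$ for $|w|\le1$. Given $z$, put $\beta_r(w)=\beta((w-z)/r)$ and $B_r=\beta_r^w$. The operator $B_r$ commutes with $R_z$. Let
$$\mathcal D=\{2^nh^{1/3}:n\ge0\}\cap(0,h^{1/4}].$$

**Proposition 9.** Let $P\psi=\lambda\psi$, $\|\psi\|=1$ and $|\lambda-E|\le\delta$. Let $z\in\Lambda(\delta)$ satisfy $H(z)\ge\lambda-Kh^{2/3}$. For every $N$ and every $\epsilon>0$, uniformly in $\psi$ and $z$,
$$|\langle R_z\psi,\psi\rangle|\le C_{K,N}\sum_{r\in\mathcal D}\Big(\frac{h^{1/3}}r\Big)^N\|B_r\psi\|^2+O(h^\infty),\tag{9}$$
$$\langle R_z\psi,\psi\rangle=\langle B_rR_z\psi,\psi\rangle+O(h^\infty)\qquad(h^{1/3-\epsilon}\le r\le1).\tag{10}$$

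*Proof.* Put $\psi'=R_z\psi$ and $P'=R_zPR_z$. Then $P'\psi'=\lambda\psi'$, and $P'$ has symbol $H'=H(2z-\cdot)$.

Take $\chi_0\in C_c^\infty(\Omega\times\mathbb R^d)$ equal to $1$ near $\{H\le E+\delta\}$, and put $\chi_1=\chi_0\cdot\chi_0(2z-\cdot)$. By microlocalization of $\psi$ and $\psi'$, multiplying a symbol $a$ by $\chi_1$ changes $\langle a^w\psi,\psi'\rangle$ by $O(h^\infty)$.

Let $a\in S_r$ be supported in $\operatorname{supp}\chi_1\cap\{r/2\le|w-z|\le2r\}$, where $r\ge C_0h^{1/3}$ and $C_0=C_0(K)$ is large. By (6), the function $p=H+H'-2\lambda$ is at least $cr^2$ on this set. Since $p$ is even about $z$, we also have $|\partial^\alpha p|\le C_\alpha r^{2-|\alpha|}$ there, for $|\alpha|\ge1$. So $b=a/p$ lies in $r^{-2}S_r$. The composition formula gives
$$(P'-\lambda)b^w+b^w(P-\lambda)=a^w-\frac h{r^3}a_1^w+O(h^\infty),$$
with $a_1\in S_r$ supported in $\operatorname{supp}a$. The left side has zero matrix element between $\psi$ and $\psi'$. Iterating,
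$$\langle a^w\psi,\psi'\rangle=(h/r^3)^N\langle a_N^w\psi,\psi'\rangle+O(h^\infty).$$
Now $a_N^w=B_{4r}a_N^wB_{4r}+O(h^\infty)$ and $\|B_{4r}\psi'\|=\|B_{4r}\psi\|$. Hence
$$|\langle a^w\psi,\psi'\rangle|\le C_N(h/r^3)^N\|B_{4r}\psi\|^2+O(h^\infty).$$

Decompose
$$\chi_1=\chi_1\beta_{r_0}+\sum_{n\ge1}\chi_1(\beta_{2^nr_0}-\beta_{2^{n-1}r_0}).$$
For (9), take $r_0\in\mathcal D$ with $C_0h^{1/3}\le r_0\le2C_0h^{1/3}$. The first term contributes at most $C\|B_{4r_0}\psi\|^2+O(h^\infty)$. The other terms were estimated above, and those with $4r>h^{1/4}$ contribute $O(h^\infty)$. For (10), take $r_0=r$. Then all the annular terms contribute $O(h^\infty)$. ∎

## 5. A restriction estimate on phase space

Writing kernels in the variables $(x,v)$ gives the identity
$$\sigma\big[\tfrac12(PA+AP)\big]=\Big(H-\tfrac{h^2}8\Delta_x+q(x,hD_\xi)\Big)\sigma[A],\qquad q(x,v)=\tfrac12\big(V(x+\tfrac v2)+V(x-\tfrac v2)\big)-V(x).$$
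Take $\chi_2\in C_c^\infty(\Omega;[0,1])$ equal to $1$ near $\{V\le E+\delta\}$. Put $\chi_3=\chi_2(x+\frac v2)\chi_2(x-\frac v2)$ and
$$\tilde q=\chi_3q+(1-\chi_3)|v|^2,\qquad Q=-\tfrac{h^2}8\Delta_x+\tilde q(x,hD_\xi),\qquad \mathcal L=H+Q .$$
Then $\tilde q-|v|^2\in C_c^\infty$ and $\tilde q\ge c|v|^2$. A Fourier transform in $\xi$ gives $Q\ge-ch^2\Delta_z$.

Every operator $A$ to which we apply the identity has a kernel that is $O(h^\infty)$ in $\mathcal S$ where $\chi_3\neq1$. For such $A$,
$$\mathcal L\sigma[A]=\sigma[\tfrac12(PA+AP)]+O(h^\infty).\tag{11}$$

**Proposition 10.** For $u\in\mathcal S(\mathbb R^{2d})$ and $|\mu-E|\le Kh^{2/3}$,
$$\|u\|_K\le C_Kh^{-1/6}\mathcal N,\qquad \mathcal N=\|u\|_{L^2}+h^{-1}\|(\mathcal L-\mu)u\|_{L^2}.$$

*Proof.* Put $m(\varepsilon)=\|u\|^2_{L^2(\Lambda(\varepsilon))}$. We consider $h^{2/3}\le\varepsilon\le\varepsilon_0$, with $\varepsilon_0$ small.

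*Step 1: a gradient bound.* Let $\phi$ be a real cutoff equal to $1$ on $\Lambda(2\varepsilon)$ and supported in $\Lambda(3\varepsilon)$, with $|\nabla\phi|\le C/\varepsilon$. Then
$$ch^2\|\nabla(\phi u)\|^2\le\langle Q\phi u,\phi u\rangle=\operatorname{Re}\langle Qu,\phi^2u\rangle-\tfrac12\langle[\phi,[\phi,Q]]u,u\rangle .$$
Since $Q=(\mathcal L-\mu)-(H-\mu)$, the first term on the right is at most $C\varepsilon\, m(4\varepsilon)+h^2\varepsilon^{-1}\mathcal N^2$.

The differential part of $Q$ contributes $O(h^2\varepsilon^{-2})m(4\varepsilon)$ to the second term. The rest of $Q$ is convolution in $\xi$ with $h^{-d}k(x,\cdot/h)$, where $k$ is uniformly Schwartz. The double commutator multiplies this kernel by $(\phi(x,\xi)-\phi(x,\xi'))^2$. Split at $|\xi-\xi'|=c\varepsilon$ and apply Schur's test. This bounds its contribution by $Ch^2\varepsilon^{-2}m(4\varepsilon)+O(h^\infty)\|u\|^2$.

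As $h^2\le\varepsilon^3$, we obtain
$$h^2\varepsilon^{-1}\|\nabla u\|^2_{L^2(\Lambda(2\varepsilon))}\le C\big(m(4\varepsilon)+\varepsilon\mathcal N^2\big).\tag{12}$$

*Step 2: low frequencies.* Let $j_s$ be a standard mollifier at scale $s$. We claim that
$$\|j_{h/r}*u\|^2_{L^2(\Lambda(\varepsilon_0))}\le Cr\mathcal N^2\qquad(h^{1/3}\le r\le1).\tag{13}$$
We use the calculus $S_r$ on $T^*\mathbb R^{2d}$, with coordinates $(z,\zeta)$. The symbol of $\mathcal L$ is $l=H(z)+O(|\zeta|^2)$. For $p=\zeta\cdot\nabla H$ we have $\{l,p\}=-|\nabla H|^2$ at $\zeta=0$. Choose a real cutoff $\omega\in C_c^\infty$, equal to $1$ near $\Sigma\times\{0\}$, on whose support $\{l,p\}<0$. The symbols
$$a=\omega^2\arctan(p/r),\qquad b=\omega\,|\{l,p\}|^{1/2}(1+p^2/r^2)^{-1/2}$$
lie in $S_r$, and so does $\{l,a\}+r^{-1}b^2$. Since $h/r^2\le r$, it follows that
$$(b^w)^2=-r\,\tfrac ih[\mathcal L-\mu,a^w]+O_{L^2\to L^2}(r).$$
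Thus $\|b^wu\|^2\le Cr\mathcal N^2$.

Let $\omega_1(z)$ be a cutoff to a small neighbourhood of $\Sigma$. Because $\hat\jmath_1$ is Schwartz, we can write $\omega_1(z)\hat\jmath_1(\zeta/r)=b_1b+rb_2$ with $b_1,b_2\in S_r$. Hence $\|\omega_1(j_{h/r}*u)\|\le C\|b^wu\|+Cr\|u\|$. This proves (13).

*Step 3: absorption.* Take $r=M\varepsilon^{1/2}$ with $M$ large, and shrink $\varepsilon_0$ so that $r\le1$. Then $h/r\le\varepsilon/M$, so
$$\|u-j_{h/r}*u\|_{L^2(\Lambda(\varepsilon))}\le (h/r)\|\nabla u\|_{L^2(\Lambda(2\varepsilon))}.$$
With (12) and (13) this gives
$$m(\varepsilon)\le CM^{-2}m(4\varepsilon)+CM\varepsilon^{1/2}\mathcal N^2,$$
where $C$ is independent of $M$. For $\varepsilon\geq\varepsilon_0$ we simply have $m(\varepsilon)\le\mathcal N^2$. Fix $M$ with $CM^{-2}\le1/4$. Taking the supremum of $\varepsilon^{-1/2}m(\varepsilon)$ over $\varepsilon\ge h^{2/3}$ gives $m(\varepsilon)\le C\varepsilon^{1/2}\mathcal N^2$.

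Together with (12), this yields
$$\int_{\Lambda(Kh^{2/3})}\big(|u|^2+h^{4/3}|\nabla u|^2\big)\le Ch^{1/3}\mathcal N^2 .$$
The one-dimensional Sobolev inequality on each gradient line bounds $\|u\|_K^2$ by $Ch^{-2/3}$ times the left side. ∎

By (11) and Proposition 10, every bounded rapidly decreasing $f$ satisfies
$$\|\sigma[f(P_\mu)]\|_K^2\le Ch^{d-1/3}\sum_j\langle\lambda_j\rangle^2|f(\lambda_j)|^2+O(h^\infty),\qquad\lambda_j=\frac{E_j-\mu}h.\tag{14}$$

## 6. Proof of Theorem 3

Fix $\rho\in C_c^\infty((-t_0,t_0))$ with $\hat\rho\ge0$ everywhere and $\hat\rho\ge1$ on $[-1,1]$. Put $\rho_L(t)=L^{-1}\rho(t/L)$.

### Upper bounds

Let $z_0\in\Sigma$ and $L\geq1$, and suppose that $L=1$ or that $z_0$ is nonresonant. We claim that for $z$ close to $z_0$ and $\mu$ close to $E$ (depending on $L$), and for $r\in\mathcal D$,
$$\sum_{|E_j-\mu|\le h/L}\|B_r\psi_j\|^2\le\big(CL^{-1}+C_Lh^{1/6}\big)h^{1-d}r^{2d-1}.\tag{15}$$
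The left side is at most $\operatorname{Tr}(\hat\rho_L(P_\mu)B_r^2)$. Split $\rho_L$ by a partition of unity in $t$.

* The piece in $(-t_0,t_0)$ is $O(1/L)$ with all its derivatives. By Lemma 7 with $n=2$, it contributes at most $CL^{-1}h^{1-d}r^{2d-1}$. For $L=1$ this is the only piece.
* Near a period $T$ we have $M_T\ne I$, so Lemma 7 applies with $n=3$. This gains a factor $h^{1/2}/r\le h^{1/6}$.
* Elsewhere $B_rU(t)B_r=O(h^\infty)$, by Egorov's theorem.

This proves (15). Now let $|\mu-E|\le Kh^{2/3}$ and $z\in\Lambda(Kh^{2/3})$. Combine (9) and (15), and sum over windows of width $h/L$ using the decay of $G$. Since $h^{1-d}h^{(2d-1)/3}=h^{(2-d)/3}$, we get
$$|\sigma[G(LP_\mu)](z)|\le\big(CL^{-1}+C_Lh^{1/6}\big)h^{(2-d)/3}.\tag{16}$$
Part (a) follows from (7), from (16) with $L=1$, and from the compactness of $\Sigma$.

For (b), let $z_0$ be nonresonant and use (8). Take $r=h^{1/3-\epsilon}$. By (10),
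$$\sigma[\hat g_L(P_\mu)](z)=\sigma[\hat g_L(P_\mu)B_r](z)+O(h^\infty).$$
Times away from the periods of $z_0$ contribute $O(h^\infty)$. Indeed $\operatorname{Tr}(U(t)B_rR_z)=\operatorname{Tr}(B_{4r}U(t)B_rR_z)+O(h^\infty)$, and Egorov's theorem applies.

At a period we have $M_T\ne-I$, so $k\le2d-3$. Lemmas 6 and 7 bound its contribution by
$$C_Lh^{-k/2}r^{k+1}=C_Lh^{1/3-k/6-\epsilon(k+1)},$$
which is $o(h^{(2-d)/3})$ for small $\epsilon$. Thus the upper limit of $h^{(d-2)/3}|\mathcal E_h(\mu,z)|$, as $h\to0$ and $z\to z_0$ within the layer, is $O(1/L)$. Letting $L\to\infty$ proves (b), including the uniformity on compact sets.

### Lower bound

**Lemma 11.** Let $z_0$, $T$ and $k$ be as in Theorem 3(c). Let $g$ be supported sufficiently close to $T$, with $g(T)\ne0$. Then
$$h^{k/6-1/3}\,\big|\sigma[\hat g(P_E)](z_0+h^{2/3}Z)\big|\longrightarrow|J(Z)|$$
locally uniformly on $\mathbb R^{2d}$, where $J$ is real analytic and not identically zero.

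*Proof.* Apply (10) with a small fixed $r$. The symbol is then given by the second integral in (3), with a classical amplitude. This amplitude is supported near the critical point $\theta_0$ and is elliptic there.

We first show that, near $\theta_0$,
$$|\nabla_\theta\Theta(z_0,\theta)|\ge c|\theta-\theta_0|^2.\tag{17}$$
Call the left side $s$. By (4), $H(w)=H(\Phi^tw)=E+O(s)$ and $w+\Phi^tw=2z_0+O(s)$. By (6), $|w-\Phi^tw|=O(\sqrt s)$. So $w$, $\Phi^tw$ and hence $\Phi^tz_0$ all lie within $O(\sqrt s)$ of $z_0$. This forces $t-T=O(\sqrt s)$, and (17) follows.

By Lemma 6 we can apply stationary phase in the $2d-k$ directions orthogonal to the kernel of the Hessian. What remains, modulo $O(h^\infty)$, is
$$h^{-k/2}\int_{\mathbb R^{k+1}}e^{i\tilde\Theta(z,u)/h}\tilde a(z,u;h)\,du,$$
with $\tilde a$ elliptic at $(z_0,0)$. Here
$$\tilde\Theta(z_0,u)=\tilde\Theta(z_0,0)+p(u)+O(|u|^4)$$
for a cubic form $p$. By (17), $|\nabla p(u)|\ge c|u|^2$. By the submersion property in Lemma 6, the map $\Gamma=\partial_z\nabla_u\tilde\Theta(z_0,0):\mathbb R^{2d}\to\mathbb R^{k+1}$ is onto.

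Put $z=z_0+h^{2/3}Z$ and $u=h^{1/3}y$. The prefactor becomes $h^{1/3-k/6}$. The phase $(\tilde\Theta(z,u)-\tilde\Theta(z,0))/h$ converges locally smoothly to $p(y)+\Gamma Z\cdot y$. For bounded $Z$ and large $|y|$, its $y$-gradient is at least $c|y|^2$, by (17). Its second derivatives are $O(|y|)$, and its higher derivatives are bounded. Integration by parts therefore makes the tails uniformly small. The limit is a nonzero multiple of $|J_0(\Gamma Z)|$, where
$$J_0(Y)=\int e^{i(p(y)+Y\cdot y)}dy .$$

The function $J_0$ is nonzero, since it is the Fourier transform of a nonzero tempered distribution. With $p_i=\partial_ip$, it satisfies $(p_i(D)+Y_i)J_0=0$. It therefore solves the elliptic equation $\sum_ip_i(D)(p_i(D)+Y_i)J_0=0$, which has polynomial coefficients. So $J_0$ is real analytic. ∎

For any $g\in C_c^\infty(\mathbb R\setminus0)$ we have
$$\sigma[\hat g(P_E)](z)=-\int\hat g'(\lambda)\mathcal W_h(E+h\lambda,z)\,d\lambda.$$
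The region $|\lambda|\ge Kh^{-1/3}$ contributes $O(h^\infty)$. All moments of $\hat g'$ vanish, so Taylor expansion in $h^{1/3}\lambda$ shows that the term $\mathcal A$ also contributes $O(h^\infty)$. Hence, when $H(z)-E=O(h^{2/3})$,
$$\sigma[\hat g(P_E)](z)=-\int_{|\lambda|<Kh^{-1/3}}\hat g'(\lambda)\,\mathcal E_h(E+h\lambda,z)\,d\lambda+O(h^\infty).\tag{18}$$
By analyticity, $J$ does not vanish identically on $\{|Z|<K\}$. So Lemma 11 and (18) prove (c). ∎

## 7. Proof of Theorem 2

Part (a) follows from (7), (14) and (1). The implication 2 ⇒ 3 is Taylor's formula for $\mathcal A$.

**Proof of 1 ⇒ 2.** We first show that for $g\in C_c^\infty(\mathbb R\setminus0)$, uniformly for $\mu-E=O(h^{2/3})$,
$$\operatorname{Tr}\hat g(P_\mu)=o(h^{1-d}),\qquad\|\sigma[\hat g(P_\mu)]\|_K=o(h^{1/3}).\tag{19}$$
Let $\mathcal P\subset\Sigma$ be the set of points having a period in $\operatorname{supp}g$. It is compact, invariant and of measure zero. Given $\eta>0$, choose $b_0\in C_c^\infty$ equal to $1$ near $\mathcal P$, with $\|b_0\|_{L^2(\Sigma)}\le\eta$. Put $b=\int_0^1b_0\circ\Phi^tdt$. Then $b=1$ near $\mathcal P$, and both $b$ and $\{H,b\}$ have norm at most $2\eta$ in $L^2(\Sigma)$.

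For $A=b^w\hat g(P_\mu)$ we have
$$\tfrac12(P_\mu A+AP_\mu)=b^wP_\mu\hat g(P_\mu)-\tfrac i2\big(\{H,b\}^w+O(h)\big)\hat g(P_\mu).$$
So (1), (11) and Proposition 10 give $\|\sigma[A]\|_K\le C_gh^{1/3}(\eta+o(1))$. By (1) and Cauchy–Schwarz, $|\operatorname{Tr}A|\le C_gh^{1-d}(\eta+o(1))$.

Now consider $A'=(1-b^w)\hat g(P_\mu)$. Up to $O(h^\infty)$, we may insert cutoffs to any fixed neighbourhood of $\Sigma$ on both sides of $\hat g(P_\mu)$. Let $w\in\Sigma$ and $t\in\operatorname{supp}g$ satisfy $\Phi^tw\in\operatorname{supp}(1-b)$. Then $\Phi^tw\ne w$. By (6), also $\Phi^tw\ne2z-w$ for all $z\in\Sigma$. By compactness, both separations are uniform and persist near $\Sigma$.

A partition of unity and Egorov's theorem now give $\operatorname{Tr}A'=O(h^\infty)$, and $\operatorname{Tr}(A'R_z)=O(h^\infty)$ for $z$ near $\Sigma$. Since $\eta$ was arbitrary, (19) follows.

Write $\rho_L=\vartheta\rho_L+(1-\vartheta)\rho_L$. The Fourier transform of the first term is $O(1/L)$ in $\mathcal S$, and (19) applies to the second. Thus
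$$\#\{|E_j-\mu|\le h/L\}\le\operatorname{Tr}\hat\rho_L(P_\mu)\le h^{1-d}(C/L+o(1)).$$
By (14), $\|\sigma[G(LP_\mu)]\|_K^2\le h^{2/3}(C/L+o(1))$. Combine this with (7), (8) and (19), and let $L\to\infty$.

**Proof of 3 ⇒ 1.** Statement 3 says that $\|\mathcal E_h(E+h\lambda,\cdot)-\mathcal E_h(E,\cdot)\|_K=o(h^{1/3})$ for each fixed $\lambda$. Use this in (18), together with $\int\hat g'=0$, part (a) and dominated convergence. It gives $\|\sigma[\hat g(P_E)]\|_K=o(h^{1/3})$ for every $g\in C_c^\infty(\mathbb R\setminus0)$ and every $K$. By Fubini,
$$\int_\Sigma\int_{|Z|\le1}h^{-2/3}\big|\sigma[\hat g(P_E)](z_0+h^{2/3}Z)\big|^2dZ\,dz_0\longrightarrow0 .$$
By Fatou's lemma along $h=1/n$, the inner integral has lower limit zero for all $z_0$ outside a null set $\mathcal Z_g$.

Let $g$ run through a countable family of bump functions, one positive on each interval with positive rational endpoints. By Lemma 11, every periodic point lies in one of the sets $\mathcal Z_g$. So the periodic points have measure zero. ∎

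## 8. Proofs of Corollary 4 and Theorem 5

**Proof of Corollary 4.** For $d=1$, use Theorem 3(a), and Theorem 3(c) with $k=0$. For $d=2$, use (b) and (c). An element of $SL_2(\mathbb R)$ of order $2n$ has $n$-th power $-I$, which gives $k=2$.

Now let $V=\frac12\sum\omega_i^2x_i^2$. Fix $z_0=(0,\xi_0)$ with $|\xi_0|^2=2E$, where exactly the first $l$ coordinates of $\xi_0$ are nonzero. Suppose that for some $T$,
$$\omega_iT\in2\pi\mathbb Z\quad(i\le l),\qquad\omega_iT\in\pi+2\pi\mathbb Z\quad(i>l).$$
Such $\omega$ are dense, as one sees by taking $T$ large. For them $k=2(d-l)$, so
$$\varrho_h(z_0,1)\ge ch^{(l+1-d)/3}.$$
The case $l=1$ proves that the exponent in Theorem 3(a) is optimal.

For fixed $h$, the quantity $\varrho_h(z_0,1)$ is lower semicontinuous in $\omega$. Indeed, by right continuity the supremum may be taken over $\mu$ outside the spectrum, and there $\mathcal E_h$ is continuous in $\omega$. So when $d>l+1$, the sets
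$$\{\omega:\ \varrho_h(z_0,1)>n\text{ for some }h<1/n\}$$
are open and dense. Intersect them with the residual set of rationally independent $\omega$. Take $l=1$ for $d\ge3$, and $l=2$ for $d\ge4$. In the second case $z_0$ is not periodic. ∎

**Proof of Theorem 5.** The second bound in (a) follows from Proposition 10, (11) and $\|W_\psi\|_{L^2}=(2\pi h)^{-d/2}$.

Since $\psi$ is an eigenfunction,
$$\|B_r\psi\|^2=\frac1{t_0}\int_0^{t_0}\langle U(-t)B_r^2U(t)\psi,\psi\rangle\,dt .$$
A trajectory of duration $t_0$ spends time $O(r)$ in $\operatorname{supp}\beta_r$. By Egorov's theorem, the averaged operator therefore has its symbol in $rS_r$. Hence $\|B_r\psi\|^2\le Cr$, and (9) gives the first bound in (a). The same bound holds uniformly for all $z$ near $\Sigma$ with $H(z)\ge E$.

As $z\to z_0$ and $h\to0$, the averaged symbol is supported arbitrarily close to the arc $I=\{\Phi^{-t}z_0:0\le t\le t_0\}$. So for every cutoff $b$ equal to $1$ near $I$,
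$$h^{d-1/3}|W_\psi(z_h)|\le C\|b^w\psi\|^2+o(1),$$
with $C$ independent of $b$. Under the hypothesis of (b), every semiclassical measure therefore charges $I$. Such a measure is finite and flow invariant, so $z_0$ is periodic.

For (c), the rescaled functions are locally bounded, and they are bounded uniformly on $e\ge0$. Given a test function $u(e,y)$, let $u_h(z)$ be the same function in the original variables. Then
$$\partial^\alpha u_h=O(h^{-2|\alpha|/3}),\qquad h^{4/3}\partial_i\partial_ju_h=\partial_iH\,\partial_jH\,\partial_e^2u+o(1).$$
For $x$ near $\{V\le E\}$ we have $\tilde q(x,v)=\frac18V''(v,v)+O(|v|^4)$. Taylor's formula in the convolution part of $Q$ gives, uniformly,
$$h^{-2/3}(\mathcal L-\lambda)u_h=\big(e-\tfrac18\kappa(z_0)\partial_e^2\big)u+o(1).$$
The left side is $O(h^\infty)$ in $L^1$ at distance more than $h^{2/3}$ from $\operatorname{supp}u_h$.

By (11), $(\mathcal L-\lambda)W_\psi=O(h^\infty)$. Pairing with $u_h$ shows that every limit $W$ satisfies $\frac18\kappa(z_0)\partial_e^2W=eW$. The solutions of this equation that are bounded as $e\to+\infty$ are the multiples of $\operatorname{Ai}(2e\,\kappa(z_0)^{-1/3})$. ∎
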